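\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf\large Finite time blow-up or uniform convergence of the cell density toward equilibrium in the three-dimensional Patlak-Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
We describe the large time behaviour of all solutions of the classical parabolic-elliptic Keller-Segel system in a strictly star-shaped domain of $\R^3$, with a Dirichlet condition for the chemoattractant. No symmetry, smallness or boundedness is assumed. A global solution either converges uniformly to a steady state, or accumulates only at singular steady states with finitely many poles $2/|x-p|^2$. For a generic domain and all but countably many masses, every solution blows up in finite time or converges uniformly with exponential speed. In the unit ball, blow-up in infinite time is excluded for every mass $m\neq 8\pi$, and global solutions exist if and only if $m$ is at most the largest mass $M$ of an isothermal sphere. Just above $M$, the longest lifespan is of order $(m-M)^{-1/2}$. The key tool is a compactness theorem for densities with small entropy dissipation. It rests on a virial inequality for a monotone vector field whose size is bounded by the concentrated mass.
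\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Origin of the problem}

We study the following chemotaxis system, called $(PKS)$, for a cell density $\rho$ and a chemoattractant concentration $c$:
\begin{eqnarray}
\boxed{\rho_t=\Delta\rho-\dv(\rho\nabla c)} &\qquad t>0& \text{on }\Omega\\
-\Delta c=\rho &\qquad t>0& \text{on }\Omega\\
\partial_\nu\rho-\rho\,\partial_\nu c=0,\quad c=0 &\qquad t>0& \text{on }\partial\Omega .
\end{eqnarray}
It is also the Smoluchowski-Poisson system for self-gravitating Brownian particles. The mass $m=\int_\Omega\rho$ is conserved. Our question is what a solution can do if it does not blow up in finite time.

\subsubsection{The mass critical case}
In a disc, radial solutions converge to a steady state if $m<8\pi$ \cite{BKLN} and blow up in infinite time if $m=8\pi$ \cite{BKLN,KS}. In dimension $N\geq3$, the mass is again scale invariant if the flux $\rho\nabla c$ is replaced by $\rho^{2/N}\nabla c$. For this family of models, which contains the planar one, A.~Montaru \cite{Montaru} proved that radial solutions of subcritical mass converge uniformly with exponential speed. These works reduce the system to a scalar equation, and the comparison principle provides the a priori bounds.

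\subsubsection{Case of dimension 3}
In dimension 3, system $(PKS)$ is supercritical. Blow-up occurs for every mass, and there is a stable self-similar blow-up \cite{LZ}. The unit ball carries infinitely many steady states of mass $8\pi$, which accumulate at the singular density $2/|x|^2$ \cite{Chandra}.

Much less is known about general solutions. In the unit ball, no solution is global if $m>24\pi$ \cite{BHN,Biler}. J.~Fuhrmann, J.~Lankeit and M.~Winkler \cite{FLW} studied the \emph{secondary critical mass}, the infimum of the masses for which all solutions blow up, and estimated it in star-shaped domains. They also showed that \emph{bounded} solutions approach a steady state along a sequence of times. See \cite{FLP} for the convergence of bounded solutions of the Neumann problem. On the basis of formal expansions and radial computations, P.-H.~Chavanis and C.~Sire \cite{CS} found that the blow-up time behaves like $(m-M)^{-1/2}$ above the largest steady mass $M$.

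To our knowledge, it was not known whether nonradial global solutions are bounded, even in a ball. For the supercritical heat equation with a power nonlinearity, such questions are handled by the Giga-Kohn monotonicity formula \cite{CDZ}. No counterpart of that formula is known for $(PKS)$, and there is no comparison principle without symmetry.

\subsection{Main results}
Let $\mathcal R$ be the open set of positive functions in $C^4(\mathbb S^2)$. In the whole paper, $\Omega$ is strictly star-shaped, that is
\begin{equation}\label{H1}
\boxed{\Omega=\Omega_R=\{r\theta,\ \theta\in\mathbb S^2,\ 0\le r<R(\theta)\},\qquad R\in\mathcal R}\,,
\end{equation}
and the initial condition satisfies
\begin{equation}\label{H2}
\boxed{\rho_0\in C(\Ob),\qquad \rho_0\ge0,\qquad \int_\Omega\rho_0=m>0}\,.
\end{equation}
Then $(PKS)$ has a unique maximal classical solution on $[0,T_{max})$. It is positive on $\Ob$ for $t>0$, and it is unbounded if $T_{max}<\infty$. See \cite[Proposition 2.1]{FLW}, whose proof only uses linear estimates valid in $C^4$ domains.

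\begin{Def}\label{def_steady}
A \emph{steady state} is a function $\rho=\lambda e^c\in L^1(\Omega)$, where $\lambda>0$, $c\in H^1_0(\Omega)$ and $-\Delta c=\rho$, for which there is a finite set $P\subset\Omega$ of \emph{poles} such that $c\in C^2(\Ob\setminus P)$ and
\begin{equation}\label{pole}
\rho(x)=\frac{2}{|x-p|^2}\left(1+O(|x-p|^{3/2})\right)\qquad\text{as }x\to p\in P .
\end{equation}
It is \emph{regular} if $P=\emptyset$ and \emph{singular} otherwise. A regular steady state is \emph{nondegenerate} if $\psi=0$ is the only solution in $H^2(\Omega)$ of
$$-\Delta\psi=\rho\psi,\qquad \psi\text{ constant on }\partial\Omega,\qquad \int_\Omega\rho\psi=0 .$$
\end{Def}

\begin{thm}\label{thm_main}
Assume (\ref{H1})(\ref{H2}). Exactly one of the following holds.
\begin{itemize}
\item[i)] $T_{max}<\infty$.
\item[ii)] $T_{max}=\infty$ and $\rho(t)$ converges in $C(\Ob)$ to a regular steady state $\rho_*$. If $\rho_*$ is nondegenerate, there exist $C,\alpha>0$ such that
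\begin{equation}\label{expo}
\|\rho(t)-\rho_*\|_{C(\Ob)}\le C\exp(-\alpha t)\qquad\text{for all }t\ge0 .
\end{equation}
\item[iii)] $T_{max}=\infty$, $\|\rho(t)\|_\infty\to\infty$, and every limit point of $\rho(t)$ as $t\to\infty$, in the sense of measures, is a singular steady state of mass $m$.
\end{itemize}
\end{thm}

Condition (\ref{pole}) is overdetermined, so that the last case is exceptional.

\begin{thm}\label{thm_generic}
For every $R$ in a residual subset of $\mathcal R$, there is an at most countable set $E_R$ with the following property. If $m\notin E_R$, every solution of $(PKS)$ in $\Omega_R$ with mass $m$ either blows up in finite time or satisfies (\ref{expo}) for some regular steady state $\rho_*$.
\end{thm}

In the ball, everything is explicit. Let $U$ solve $U''+\frac2rU'+e^U=0$ with $U(0)=U'(0)=0$. For $a>0$, the isothermal sphere $\rho_a$, its potential and its mass are
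$$\rho_a(x)=a^2e^{U(a|x|)},\qquad c_a(x)=U(a|x|)-U(a),\qquad \mm(a)=-4\pi aU'(a).$$
The function $\mm$ starts from $0$ and tends to $8\pi$ with oscillations. We set
$$\boxed{M=\max_{a>0}\mm(a)\approx 2.52\times4\pi}\,.$$

\begin{thm}\label{thm_ball}
Let $\Omega$ be the unit ball of $\R^3$, and consider all data (\ref{H2}), radial or not.
\begin{itemize}
\item[i)] If $m\ne8\pi$, every global solution converges in $C(\Ob)$ to some $\rho_a$ with $\mm(a)=m$. The speed is exponential if $\mm'(a)\neq0$. If $m=8\pi$, the only other possibility is that $\rho(t)\to2/|x|^2$ in the sense of measures.
\item[ii)] There exists a global solution of mass $m$ if and only if $m\le M$.
\item[iii)] There exist $C,\delta_0>0$ such that, if $M<m\le M+\delta_0$,
$$\frac{1}{C\sqrt{m-M}}\le\sup_{\rho_0}T_{max}(\rho_0)\le\frac{C}{\sqrt{m-M}},$$
where the supremum is over all data of mass $m$.
\end{itemize}
\end{thm}

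\begin{rmq}\quad
\begin{itemize}
\item[i)] Theorem \ref{thm_ball} gives the exact value of the secondary critical mass of \cite{FLW} for $(PKS)$ in the ball of $\R^3$. It also proves the exponent predicted in \cite{CS}, with an upper bound valid for all data.
\item[ii)] We do not know whether case iii) of Theorem \ref{thm_main} ever occurs. In particular, the mass $8\pi$ in the unit ball is left open.
\end{itemize}
\end{rmq}

\subsection{A compactness theorem for densities with small dissipation}
We set
$$\boxed{Y_m=\Big\{\rho\in C^1(\Ob),\ \rho>0\text{ on }\Ob,\ \int_\Omega\rho=m\Big\}}$$
and always denote by $c$ the solution of $-\Delta c=\rho$ vanishing on $\partial\Omega$. The free energy and its dissipation are
$$\F[\rho]=\int_\Omega\rho\log\rho-\frac12\int_\Omega|\nabla c|^2,\qquad \D[\rho]=\int_\Omega\rho\,|\nabla(\log\rho-c)|^2 .$$
Let $\|\cdot\|_*$ be the norm of the dual space of $C^1(\Ob)$. Along a solution, for $t>0$,
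\begin{equation}\label{flow}
\frac{d}{dt}\F[\rho]=-\D[\rho],\qquad \|\rho_t\|_*\le\sqrt{m\,\D[\rho]} .
\end{equation}
The main work of the paper is the following result, in which time does not appear.

\begin{propo}\label{prop_compact}
Let $\rho_n\in Y_{m_n}$ with $m_n\to m>0$ and $\D[\rho_n]\to0$. Then a subsequence converges in $L^1(\Omega)$ to a steady state of mass $m$. If this steady state is regular, the convergence holds in $L^3(\Omega)$.
\end{propo}

The closest results concern \emph{exact} stationary solutions of $-\Delta u=e^u$. Their partial regularity was studied by F.~Da Lio \cite{DaLio}, by F.~Da Lio and A.~Hyder \cite{DH} and by H.~Fu, K.~Wang, W.~Wang and K.~Wu \cite{FWWW}. We use the monotonicity formula of \cite[Proposition 4.1]{DH}, with a forcing term, and the method of tangent solutions of \cite{DH,FWWW}. For isolated singularities of this equation, see \cite{BVV,Rebai}.

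\subsection{Heuristics}
This subsection is not used in the proofs.

A bump of size $\ell$ and height $\ell^{-2}$ has mass and free energy of order $\ell$. It is thus invisible to these quantities, although it can make the solution blow up. Its dissipation, however, is of order $\ell^{-1}$ unless it is close to equilibrium. This is why $\D$ can control small scales in dimension 3.

Let us write $\rho=g^2e^c$. Small dissipation means that $g$ is almost constant in $H^1$, but $g$ may still be huge on a tiny set, so the elliptic theory does not apply directly. Moreover, a thin tube whose sections are planar steady states is locally in equilibrium. Such a filament is under strong tension, and the virial identity shows that tension has to be balanced by pressure or by an outer force. With the usual vector field $x$, the outer force acts with a lever arm of order one, and nothing is learnt about a concentration of very small mass $\mu$.

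We use instead a monotone field which is a translate of $x$ on each ball where mass concentrates, and whose size is $O(\mu)$. It exists because, in dimension 3, mass scales like length. All error terms are then proportional to $\mu$, and we can conclude that $\mu=0$.

\medskip
\textbf{Outline of the rest of the paper.} Section \ref{s_prel} lists preliminary estimates, proved in the appendix. Section \ref{s_virial} contains the virial argument, and section \ref{s_compact} the proof of Proposition \ref{prop_compact}. Theorems \ref{thm_main}, \ref{thm_generic} and \ref{thm_ball} are proved in sections \ref{s_conv}, \ref{s_generic} and \ref{s_ball}.

\section{Preliminary results}\label{s_prel}
Constants may depend on $\Omega$ and on a compact interval of $(0,\infty)$ containing $m$. We denote $\Gamma(x)=\frac1{4\pi|x|}$, and $\overline u(x,r)$ is the mean of a function $u$ on $\partial B_r(x)$. For $\rho\in Y_m$, we set
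$$g=\sqrt\rho\,e^{-c/2},\qquad f=\nabla\rho-\rho\nabla c\quad\text{on }\Omega,\qquad \kappa=-\partial_\nu c\ge0\quad\text{on }\partial\Omega .$$

\begin{lem}\label{lem_bounds}
Let $\rho\in Y_m$. Then $\|g\|_2^2\le m$, $4\|\nabla g\|_2^2\le\D[\rho]$, $\|f\|_1^2\le m\D[\rho]$ and
$$\int_\Omega|\nabla c|^2+\int_{\partial\Omega}(\rho+\kappa^2)+\int_\Omega\rho|\log\rho|+|\F[\rho]|\le C\left(1+\sqrt{\D[\rho]}\right).$$
\end{lem}

To remove the boundary, we extend $\rho$, $c$ and $g$ by zero to $\R^3$ and set
$$\boxed{w=\Gamma*\rho,\qquad h=w-c,\qquad F=\nabla\rho-\rho\nabla w\quad\text{as a distribution on }\R^3}\,.$$

\begin{lem}\label{lem_force}
Let $\rho\in Y_m$ with $\D[\rho]\le1$. Then $F$ is a measure and
$$|F|(\R^3)+\int_{\R^3}|\nabla w|^2\le C .$$
The function $h$ is nonnegative, harmonic in $\Omega$, and $\overline h(x,r)\le C\sqrt{\log(2/r)}$ for $x\in\R^3$, $r\le1$. In particular, $\rho\le g^2e^w$.
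\end{lem}

For a constant $C_1$ given by the next lemma, we define
$$\M(x,r)=\frac1r\int_{B_r(x)}\rho,\qquad \E(x,r)=\frac1r\int_{B_r(x)}|\nabla w|^2,\qquad b(x,r)=C_1-\overline w(x,r)-2\log r .$$
The divergence theorem gives
\begin{equation}\label{db}
r\,\partial_rb=\frac{\M}{4\pi}-2 .
\end{equation}

\begin{lem}\label{lem_mono}
There exist $C_1,C$ such that, for all $\rho\in Y_m$ with $\D[\rho]\le1$, all $x\in\R^3$ and $0<s\le r\le\frac12$, we have $b(x,r)\ge1$ and
\begin{gather}
\E(x,r)+\int_{r<|y-x|<1}\frac{\left((y-x)\cdot\nabla w(y)+2\right)^2}{|y-x|^3}\,dy\le C\,b(x,r),\label{mono1}\\
|b(x,r)-b(x,s)|^2\le2\,b(x,s)\log(r/s),\label{mono2}\\
\E(x,s)\le\E(x,r)+2\M(x,s)+4\int_s^r\M(x,t)\frac{dt}t+C .\label{mono3}
\end{gather}
\end{lem}

\begin{lem}\label{lem_smooth}
Let $\rho_*$ be a regular steady state. There exist $\eta,C>0$ such that every global solution with $\|\rho(t_0)-\rho_*\|_2\le\eta$ for some $t_0>0$ satisfies
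$$\|\rho(t)-\rho_*\|_\infty\le C\|\rho(t_0)-\rho_*\|_2\qquad\text{for }t\in[t_0+1,t_0+2].$$
\end{lem}

\section{A virial type inequality}\label{s_virial}
The exponential dependence on $\Lambda$ in the two lemmas below will be essential.

\begin{lem}\label{lem_virial}
There is an absolute constant $K$ with the following property. Let $\Lambda\ge1$ and let $\rho\ge0$ be a bounded function on $\R^3$, supported in $\overline{B_2}$. Set $w=\Gamma*\rho$ and $V=\rho e^{-w}$. Assume that $F=\nabla\rho-\rho\nabla w$ is a measure and that
$$|F|(\R^3)\le\Lambda,\qquad\|V\|_2\le e^{-K\Lambda}.$$
Then $w\le2$ on $\R^3$.
\end{lem}

\begin{proof}
All constants in this proof are absolute. Note that $w\ge0$ is of class $C^1$. We set
$$A=\{w>2\},\qquad\sigma=\rho\mathbf 1_A,\qquad\mu=\int\sigma,\qquad v=\Gamma*\sigma .$$
Since $\rho-\sigma\le e^2V$, we have $w-v\le C\|V\|_2\le1$ if $K$ is large. It is therefore enough to prove that $\mu=0$. Assume that $\mu>0$. As $A\subset\{v>1\}$, the weak $L^3$ estimate gives
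\begin{equation}\label{volA}
|A|\le C\mu^3 .
\end{equation}
Writing $\sigma(S)=\int_S\sigma$, we define
$$d(x)=\max\{r\ge0,\ \sigma(B_r(x))\ge r\},\qquad v_1(x)=\int_{|y-x|<d(x)}\Gamma(x-y)\sigma(y)\,dy,\qquad v_2=v-v_1 .$$

\textbf{First step.} We show that
\begin{equation}\label{near}
\int\sigma v_1\le C_2\Lambda\mu .
\end{equation}
For $i=1,2,3$, let $O_i\subset\R$ be the union of the intervals $(x_i-d(x),x_i+d(x))$, $x\in\R^3$. Each such interval $I$ satisfies $|I|\le2\sigma(\{y,\ y_i\in I\})$. A compact subset of $O_i$ is covered by finitely many of them with overlap at most 2. Hence $|O_i|\le4\mu$. Let $X$ be the Lipschitz vector field given by
$$\boxed{X_i(x)=|O_i\cap(-\infty,x_i)|}\,.$$
It satisfies $0\le X_i\le4\mu$ and $(X(x)-X(y))\cdot(x-y)\ge0$ for all $x,y$. Moreover, $X(x)-X(y)=x-y$ when $|x-y|<d(x)$. Testing $F$ with $X$ and symmetrizing, we get
$$\int X\cdot dF+\int\rho\dv X=\frac1{8\pi}\iint\rho(x)\rho(y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\ \ge\ \frac12\int\sigma v_1 .$$
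The first term on the left is at most $C\Lambda\mu$. Next, $V$ has compact support and $\nabla V=e^{-w}F$ has total variation at most $\Lambda$. So the integral of $V$ over the plane $\{x_i=s\}$ is at most $\Lambda$ for almost every $s$. Since $\dv X=\sum_i\mathbf 1_{O_i}(x_i)$, we obtain
$$\int\rho\dv X\le3\mu+e^2\Lambda\sum_i|O_i|\le C\Lambda\mu,$$
and (\ref{near}) follows.

\textbf{Second step.} We estimate $v_2$ by Hedberg's splitting \cite{Hedberg}. Let $\sigma^*$ be the Hardy-Littlewood maximal function of $\sigma$ and $q=\mu^2\sigma^*$. Since $\sigma(B_r(x))<r$ for $r>d(x)$, the change of variable $r=\mu t$ gives
$$4\pi v_2(x)\le\int_{d(x)}^\infty\frac{\sigma(B_r(x))}{r^2}\,dr\le\int_0^\infty\min\left(Cq(x)t^3,\,t,\,1\right)\frac{dt}{t^2}\le C+\frac12\log(1+q(x)).$$
The last bound is obtained by cutting the integral at $(1+q)^{-1/2}$ and at $1$. We have $|\{q>t\}|\le C\mu^3/t$ and $\frac3{8\pi}<1$, so (\ref{volA}) implies
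\begin{equation}\label{far}
\int_Ae^{3v_2}\le C\int_A(1+q)^{\frac3{8\pi}}\le C\mu^3 .
\end{equation}

\textbf{Last step.} Let $L=2C_2\Lambda$. By (\ref{near}), the set $\{v_1\le L\}$ carries at least half of the mass of $\sigma$. As $\sigma\le Ve^{1+v_1+v_2}\mathbf 1_A$, H\"older's inequality and (\ref{far}) yield
$$\frac\mu2\le e^{L+1}\|V\|_{3/2}\,\|e^{v_2}\|_{L^3(A)}\le Ce^{(2C_2-K)\Lambda}\mu .$$
This is impossible if $K$ is large.
\end{proof}

We now localize this result, with the notation of section \ref{s_prel}.

\begin{lem}\label{lem_local}
There exist $K',C>0$ with the following property. Let $\rho\in Y_m$ with $\D[\rho]\le1$, $x\in\R^3$, $r>0$ and $\Lambda=1+\E(x,4r)$. If
$$r\,e^{\overline w(x,r)}\,\|g^2\|_{L^3(B_{2r}(x))}\le e^{-K'\Lambda},$$
then $w\le\overline w(x,r)+C\Lambda$ on $B_{r/2}(x)$.
\end{lem}

\begin{proof}
We replace $\rho$, $w$ and $g$ by $r^2\rho(x+r\,\cdot)$, $w(x+r\,\cdot)$ and $rg(x+r\,\cdot)$. This does not change $|F|(\R^3)$ and reduces the proof to $x=0$, $r=1$. We write $\overline w=\overline w(0,1)$, $\rho^s=\rho\mathbf 1_{B_s}$ and $w^s=\Gamma*\rho^s$.

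Let $0\le\chi\in C_c^\infty(B_4)$ be equal to 1 on $B_3$. Testing $-\Delta w=\rho$ with $\chi$ gives $\int_{B_3}\rho\le C\sqrt\Lambda$. Testing with $\chi w^3$ and using the Sobolev inequality gives
$$\|\nabla w^3\|_2^2=\int\rho^3w^3\le\int\nabla w\cdot\nabla(\chi w^3)\le C\sqrt\Lambda\,\|\nabla w^3\|_2 ,$$
where the superscript 3 is the radius. Hence $\int\rho^3w^3\le C\Lambda$. The function $w-w^3$ is harmonic in $B_3$, so $|\nabla(w-w^3)|\le C\sqrt\Lambda$ on $B_2$. The set of $s$ such that $|y|<s<|z|$ has measure at most $|y-z|$. Therefore
$$\int_1^2\int\rho^s|\nabla(w-w^s)|\,ds\le C\Lambda+\iint_{B_3\times B_3}\frac{\rho(y)\rho(z)}{4\pi|y-z|}\le C\Lambda .$$
Using also the Poincar\'e inequality, we can choose $s\in(1,2)$ such that $\partial B_s$ meets the boundary of the domain in a set of zero area and
$$\int\rho^s|\nabla(w-w^s)|+\int_{\partial B_s}\left(\rho+|\nabla w|^2+|w-\overline w|^2\right)\le C\Lambda .$$
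By Lemma \ref{lem_force}, the measure
$$\nabla\rho^s-\rho^s\nabla w^s=F|_{B_s}+\rho^s\nabla(w-w^s)-\rho\,\nu\,dS|_{\partial B_s}$$
has total variation at most $C\Lambda$.

The function $k=w-w^s-\overline w$ is harmonic in $B_s$ and $k\le w-\overline w$. The Moser-Trudinger inequality on the sphere gives $\int_{\partial B_s}e^{6k}\le e^{C\Lambda}$. Since $e^{6k}$ is subharmonic, we deduce that $\|e^k\|_{L^6(B_s)}\le e^{C\Lambda}$ and $k\le C\Lambda$ on $B_{1/2}$. Finally,
$$\|\rho^se^{-w^s}\|_2\le e^{\overline w}\,\|g^2\|_{L^3(B_2)}\,\|e^k\|_{L^6(B_s)}\le e^{(C-K')\Lambda}.$$
If $K'$ is large, Lemma \ref{lem_virial} applies to $\rho^s$ and gives $w^s\le2$. We conclude by writing $w=w^s+k+\overline w$.
\end{proof}

\section{Compactness of densities with small dissipation}\label{s_compact}

\begin{proof}[Proof of Proposition \ref{prop_compact}]
We may assume that $\D[\rho_n]\le1$. Quantities attached to $\rho_n$ carry an index $n$.

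\medskip
\textbf{First step: the limit.} By Lemma \ref{lem_bounds}, along a subsequence, $g_n$ tends to a constant $\sqrt\lambda$ in $H^1(\Omega)\subset L^6(\Omega)$ and $c_n\rightharpoonup c$ in $H^1_0(\Omega)$, both with convergence almost everywhere. The entropy bound makes $(\rho_n)$ equi-integrable, so
$$\rho_n\to\rho=\lambda e^c\quad\text{in }L^1(\Omega),\qquad-\Delta c=\rho,\qquad\int_\Omega\rho=m,\qquad\lambda>0 .$$
Also $w_n\rightharpoonup w=\Gamma*\rho$ in $H^1_{loc}(\R^3)$. The function $h=w-c$ has the properties stated in Lemma \ref{lem_force}, and $\rho\le\lambda e^w$. We define $b$ and $\M$ from $\rho$, so that $b_n\to b$ and $\M_n\to\M$, but we set
$$\E(x,r)=\limsup_{n\to\infty}\E_n(x,r)\ \ge\ \frac1r\int_{B_r(x)}|\nabla w|^2 .$$
Then (\ref{db})-(\ref{mono3}) remain true.

We will use the following fact twice. If $-\Delta u=\varrho\ge0$, then $0\le u(y)-\overline u(y,s)\le\int_{B_s(y)}\Gamma(y-z)\varrho(z)\,dz$. By Chebyshev's inequality, for any bounded measurable set $S$,
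\begin{equation}\label{cheb}
|\{y\in S,\ u(y)>\overline u(y,s)+1\}|\le s^2\int_{S+B_s}\varrho .
\end{equation}

\textbf{Second step: if $b$ is large, then $\M$ is small.} We claim that for each $\delta>0$ there exists $b_\delta$ such that, for all $x\in\R^3$ and $r\le\frac18$,
\begin{equation}\label{small}
b(x,r)\ge b_\delta\quad\Longrightarrow\quad\M(x,r)\le\delta .
\end{equation}
We fix $N\ge1$ and assume that $\beta=b(x,r)$ is large. Let
$$u(y)=w(x+ry)+2\log r-C_1,\qquad\varrho=-\Delta u .$$
Then $0\le\varrho\le Ce^u$, $\M(x,r)=\int_{B_1}\varrho$ and
$$\overline u(y,s)+2\log s=-b(x+ry,rs).$$
By (\ref{mono1}) and (\ref{mono2}), $\int_{B_4}|\nabla u|^2\le C\beta$, hence $\int_{B_2}\varrho\le C\sqrt\beta$. We test the equation with $\chi\min((u+\beta)_+,N\beta)$, where $0\le\chi\in C_c^\infty(B_2)$ equals 1 on $B_1$. Since $u+\beta$ has mean zero on $\partial B_1$, the Poincar\'e inequality gives
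\begin{equation}\label{high}
\int_{B_1\cap\{u>N\beta\}}\varrho\le\frac{C}{N\beta}\int_{B_2}|\nabla u|^2\le\frac CN .
\end{equation}

Let $y\in B_1$. The trace and Poincar\'e inequalities give $b(x+ry,r)\ge\beta-C\sqrt\beta\ge\beta/2$. If $e^{-N\beta}\le s\le1$ and $\beta'=b(x+ry,rs)$, then (\ref{mono2}) shows that $\beta/2\le\beta'+\sqrt{2N\beta\beta'}$. This forces $\beta'\ge\frac\beta{32N}$, that is
$$\overline u(y,s)+1\le\log\frac{\epsilon}{s^2},\qquad\text{where }\epsilon=\exp\Big(1-\frac\beta{32N}\Big).$$
For $\epsilon\le t\le e^{N\beta}$, the choice $s=\sqrt{\epsilon/t}$ is allowed, and (\ref{cheb}) gives $|B_1\cap\{e^u>t\}|\le C\sqrt\beta\,\epsilon/t$. Integrating in $t$, we find
$$\int_{B_1\cap\{u\le N\beta\}}\varrho\le C\epsilon+CN\beta^{3/2}\epsilon .$$
For fixed $N$, this tends to 0 as $\beta\to\infty$. Together with (\ref{high}), this proves (\ref{small}).

\medskip
\textbf{Third step: regular points.} Let $b_0$ be the number $b_\delta$ for $\delta=2\pi$, and
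$$P=\Big\{x\in\Ob,\ b(x,r)\le b_0\text{ for all }r\le\tfrac18\Big\}.$$
This set is closed. Suppose that $b(x,r)>b_0$ for some $r\le\frac18$. By (\ref{db}) and (\ref{small}), $s\,\partial_sb(x,s)\le-\frac32$ whenever $s\le r$ and $b(x,s)\ge b_0$. It follows that
\begin{equation}\label{morrey}
\M(x,s)\le2\pi\qquad\text{for all }s\le r
\end{equation}
and that $b(x,s)\to\infty$ as $s\to0$. Then $\M(x,s)\to0$ by (\ref{small}). From (\ref{db}) and (\ref{mono3}), we deduce
$$\overline w(x,s)+\E(x,4s)=o(\log(1/s)).$$
Moreover, $\lim_n\|g_n^2\|_{L^3(B_{2s}(x))}\le Cs$. So, for a small fixed $s$, Lemma \ref{lem_local} applies to $\rho_n$ for all large $n$. As $0\le c_n\le w_n$, the sequence $(c_n)$ is uniformly bounded near $x$.

Consequently $\rho_n=g_n^2e^{c_n}\to\rho$ in $L^3_{loc}(\Ob\setminus P)$. By elliptic regularity, $c_n\to c$ in $H^1_{loc}(\Omega\setminus P)$ and $c\in C^2(\Ob\setminus P)$. It remains to prove that $P$ is a finite subset of $\Omega$ and that (\ref{pole}) holds. In particular, $P$ will be empty if $\rho$ is bounded.

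\medskip
\textbf{Fourth step: $P$ is a finite subset of $\Omega$.} Let $p\in P$. For $r\le\frac18$, we have
\begin{equation}\label{atp}
\E(p,r)\le C,\qquad|\overline w(p,r)+2\log r|\le C .
\end{equation}
So the mean of $|w-\overline w(p,r)|$ on $\partial B_r(p)$ is bounded. If $p\in\partial\Omega$ and $r$ is small, a third of this sphere lies outside $\Ob$, where $h=w$. Since $h\ge0$, we get $\overline h(p,r)\ge\frac23\log(1/r)-C$, which contradicts Lemma \ref{lem_force}. Hence $p\in\Omega$, and $h$ is smooth near $p$.

The functions $u_r(y)=\log(r^2\rho(p+ry))$ solve $-\Delta u_r=e^{u_r}$. By (\ref{atp}), they are bounded in $H^1_{loc}(\R^3)$ as $r\to0$. Testing with truncations of $(u_r)_+$ times a cut-off function shows that $e^{u_r}$ is locally equi-integrable. The integral in (\ref{mono1}) stays bounded as $r\to0$, so $y\cdot\nabla u_r+2\to0$ in $L^2_{loc}$. Thus every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges weakly to a function
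\begin{equation}\label{cone}
u(y)=\log\frac2{|y|^2}+\omega\Big(\frac y{|y|}\Big),\qquad\omega\in H^1(\mathbb S^2),\qquad-\Delta_\theta\omega=2(e^\omega-1).
\end{equation}
The function $\omega$ is smooth, by the Moser-Trudinger inequality.

Let $S\subset\R^3\setminus\{0\}$ be compact. For small $s>0$, $b(p+r_jy,r_js)$ converges uniformly on $S$ to $-\overline u(y,s)-2\log s$ plus a constant independent of $s$. We fix $s$ so that this limit exceeds $b_0+1$. For large $j$, the set $p+r_jS$ then does not meet $P$. As the sequence $(r_j)$ was arbitrary, $p$ is isolated in $P$. So $P$ is finite.

Furthermore, (\ref{morrey}) gives $\overline{u_{r_j}}(y,s')\le C+\frac12\log(1/s')$ for $y\in S$ and $s'\le s$. By (\ref{cheb}), $|S\cap\{u_{r_j}>t\}|\le Ce^{-4t}$. Hence $e^{u_{r_j}}$ is bounded in $L^2_{loc}(\R^3\setminus\{0\})$, and $u_{r_j}\to u$ in $C^\infty_{loc}(\R^3\setminus\{0\})$.

\medskip
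\textbf{Fifth step: $\omega=0$.} We introduce the stress tensor
\begin{equation}\label{stress}
T[c]=\rho\,I+\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2I .
\end{equation}
We have $\dv T[c_n]=f_n\to0$ in $L^1(\Omega)$ and $T[c_n]\to T[c]$ in $L^1_{loc}(\Omega\setminus P)$. So $\int T[c]\nabla\chi=0$ for every cut-off function $\chi$ supported in a small ball and equal to 1 near $p$. Therefore $\int_{\partial B_r(p)}T[c]\nu=0$ for small $r$.

Let $\phi(s,\theta)=\log\left(\frac12e^{2s}\rho(p+e^s\theta)\right)$. Using $\int_{\mathbb S^2}\nabla_\theta\phi=2\int_{\mathbb S^2}\phi\,\theta$, we can write the equation and this balance of forces as
\begin{gather}
\phi_{ss}+\phi_s+\Delta_\theta\phi+2(e^\phi-1)=0,\label{cyl}\\
\int_{\mathbb S^2}\Big[\Big(2e^\phi-4\phi-2\phi_s+\tfrac12\phi_s^2-\tfrac12|\nabla_\theta\phi|^2\Big)\theta+\phi_s\nabla_\theta\phi\Big]=0 .\label{balance}
\end{gather}
Any limit $\omega$ in (\ref{cone}) also satisfies (\ref{balance}). Its equation gives $\int e^\omega\theta=\int\omega\,\theta$, so
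$$\int_{\mathbb S^2}\Big(2\omega+\frac12|\nabla_\theta\omega|^2\Big)\theta=0 .$$
The conformal metric on $\mathbb S^2$ with factor $e^\omega$ has curvature 1, so it is the pull-back of the round metric by a M\"obius map. This means that $e^\omega=(\cosh\tau-z\sinh\tau)^{-2}$, where $\tau\ge0$ and $z=\theta\cdot\theta_0$ for some $\theta_0\in\mathbb S^2$. Then $|\nabla_\theta\omega|^2=4(1-z^2)e^\omega\sinh^2\tau$. If $\tau>0$, the function $2\omega+\frac12|\nabla_\theta\omega|^2$ is larger at $z$ than at $-z$ for every $z>0$, a contradiction. Thus $\omega=0$, and $\phi(s,\cdot)\to0$ uniformly as $s\to-\infty$.

\medskip
\textbf{Last step: the rate in (\ref{pole}).} The linearization of (\ref{cyl})(\ref{balance}) at 0 is
\begin{equation}\label{lin}
\psi_{ss}+\psi_s+\Delta_\theta\psi+2\psi=0,\qquad\int_{\mathbb S^2}(\psi+\psi_s)\theta=0 .
\end{equation}
On spherical harmonics of degree $\ell$, the first equation has solutions $e^{\gamma s}$ with $\gamma^2+\gamma+2=\ell(\ell+1)$. The roots are
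\begin{equation}\label{roots}
\ell=0:\ \ \gamma=\frac{-1\pm i\sqrt7}2,\qquad\ell=1:\ \ \gamma=0,\,-1,\qquad\ell\ge2:\ \ \gamma\ge\gamma_2\ \text{ or }\ \gamma\le-1-\gamma_2,
\end{equation}
where $\gamma_2=\frac{\sqrt{17}-1}2>\frac32$. Let $L\ge1$ and let $\psi$ be a bounded solution of (\ref{lin}) for $s<L$. Boundedness excludes the roots with negative real part, and the constraint excludes $\gamma=0$. Hence $\|\psi(0,\cdot)\|_\infty\le C_3e^{-\gamma_2L}\sup|\psi|$, with $C_3$ absolute. We fix $L$ such that $C_3e^{(\frac32-\gamma_2)L}<1$.

Let $\mathcal N(s)=\sup_{s'\le s}\|\phi(s',\cdot)\|_\infty$. We claim that $\mathcal N(s-L)\le e^{-3L/2}\mathcal N(s)$ for all $s$ near $-\infty$. Suppose that this fails along $s_j\to-\infty$. We choose $t_j\le s_j-L$ with $\|\phi(t_j,\cdot)\|_\infty=\mathcal N(s_j-L)$. The functions $\phi(t_j+\cdot,\cdot)/\mathcal N(s_j-L)$ are bounded by $e^{3L/2}$ for $s\le L$. By elliptic estimates, a subsequence converges locally smoothly to a solution $\psi$ of (\ref{lin}) with $\|\psi(0,\cdot)\|_\infty=1$. This contradicts the choice of $L$. So $\phi=O(e^{3s/2})$, which is (\ref{pole}).
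\end{proof}

\section{Convergence with exponential speed in $C(\Ob)$}\label{s_conv}
On $H=H^2(\Omega)\cap H^1_0(\Omega)\subset C(\Ob)$, we consider the analytic maps
$$J_m(c)=\frac12\int_\Omega|\nabla c|^2-m\log\int_\Omega e^c+m\log m,\qquad\Phi(c,m)=-\Delta c-m\frac{e^c}{\int_\Omega e^c}\in L^2(\Omega).$$
Here $\Phi(\cdot,m)$ is the $L^2$ gradient of $J_m$, and $\partial_c\Phi$ is a Fredholm operator of index 0. Let $\rho_*$ be a regular steady state of mass $m$, with potential $c_*$. The \L ojasiewicz-Simon inequality \cite{Simon,Chill} provides $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
|J_m(c)-J_m(c_*)|^{1-\vartheta}\le C\|\Phi(c,m)\|_2\qquad\text{for $c$ near $c_*$ in }H .
\end{equation}
Nondegeneracy of $\rho_*$ means that $\partial_c\Phi(c_*,m)$ is invertible. In this case we take $\vartheta=\frac12$, and $\|c-c_*\|_H\le C\|\Phi(c,m)\|_2$ near $c_*$.

\begin{lem}\label{lem_J}
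Let $\rho\in Y_m$ with $\D[\rho]\le1$ and $\|c\|_\infty\le K_0$. Then
$$\|\Phi(c,m)\|_2^2+|\F[\rho]-J_m(c)|\le C(K_0)\,\D[\rho].$$
\end{lem}

\begin{proof}
Let $\hat\rho=me^c/\int_\Omega e^c$ and let $g_0$ be the mean of $g$ on $\Omega$. By Lemma \ref{lem_bounds} and the Sobolev inequality, $\|\rho-g_0^2e^c\|_2\le C\sqrt{\D[\rho]}$. Integrating over $\Omega$, we get the same bound for $|g_0^2-m/\int_\Omega e^c|$, hence for the $L^2$ norm of $\Phi(c,m)=\rho-\hat\rho$. Finally, $\F[\rho]-J_m(c)=\int\rho\log(\rho/\hat\rho)$ lies between $0$ and $\int(\rho-\hat\rho)^2/\hat\rho$.
\end{proof}

Proposition \ref{prop_compact} allows us to extend (\ref{LS}) to a \emph{weak} neighbourhood of $\rho_*$.

\begin{lem}\label{lem_LS}
There exist $\eta,C>0$ such that, for all $\rho\in Y_m$ with $\|\rho-\rho_*\|_*\le\eta$,
$$|\F[\rho]-\F[\rho_*]|^{1-\vartheta}\le C\sqrt{\D[\rho]}.$$
\end{lem}

\begin{proof}
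Otherwise, there are $\rho_n\in Y_m$ with $\|\rho_n-\rho_*\|_*\to0$ for which the inequality fails with $C=n$. By Lemma \ref{lem_bounds}, this implies $\D[\rho_n]\to0$. By Proposition \ref{prop_compact}, $\rho_n\to\rho_*$ in $L^3$, so $c_n\to c_*$ in $H$. Then (\ref{LS}) and Lemma \ref{lem_J} give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume that $T_{max}=\infty$, and write $\F(t)$ and $\D(t)$ for $\F[\rho(t)]$ and $\D[\rho(t)]$. By Lemma \ref{lem_bounds} and (\ref{flow}), we have $\F'\le-\F^2/C$ as soon as $\F$ is below a fixed negative number. Then $\F$ would reach $-\infty$ in finite time. So $\F$ is bounded below and $\int_1^\infty\D<\infty$.

For $t\ge3$, we choose $t'\in[t-2,t-1]$ such that
\begin{equation}\label{goodtime}
\D(t')\le\int_{t-2}^\infty\D .
\end{equation}
As $t\to\infty$, $\D(t')\to0$, and $\|\rho(t)-\rho(t')\|_*\to0$ by (\ref{flow}). By Proposition \ref{prop_compact}, every limit point of $\rho(t)$ in the sense of measures is a steady state of mass $m$. If all of them are singular, $\|\rho(t)\|_\infty$ cannot be bounded along any sequence $t_n\to\infty$. This is case iii).

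Otherwise, there are $t_n\to\infty$ and a regular steady state $\rho_*$ such that $\rho(t_n')\to\rho_*$ in $L^3$. Then $\mathcal G(t)=\F(t)-\F[\rho_*]$ decreases to 0. If $\mathcal G$ vanishes at some time, the solution is stationary afterwards and there is nothing to prove. If not, Lemma \ref{lem_LS} and (\ref{flow}) give
$$\|\rho_t\|_*\le C\,\mathcal G^{\vartheta-1}\D=-\frac C\vartheta\,\frac d{dt}\mathcal G^\vartheta\qquad\text{as long as }\|\rho(t)-\rho_*\|_*\le\eta .$$
Integrating from $t'_n$ with $n$ large, we see that the solution never leaves this neighbourhood and that $\|\rho(t)-\rho_*\|_*\to0$. By Proposition \ref{prop_compact} again, $\rho(t')\to\rho_*$ in $L^3$. Lemma \ref{lem_smooth} then gives the convergence in $C(\Ob)$.

If $\rho_*$ is nondegenerate, then $\mathcal G\le C\D=-C\mathcal G'$ for large $t$, so $\mathcal G(t)\le Ce^{-2\alpha t}$ for some $\alpha>0$. By Lemmas \ref{lem_smooth} and \ref{lem_J} and by (\ref{goodtime}), for large $t$,
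$$\|\rho(t)-\rho_*\|_\infty\le C\|c(t')-c_*\|_H\le C\sqrt{\D(t')}\le C\sqrt{\mathcal G(t-2)},$$
which proves (\ref{expo}).
\end{proof}

\section{Case of a generic domain}\label{s_generic}
We will use two classical results.

The first one is the transversality theorem (\cite{Smale}, \cite[Chapter 5]{Henry}). Let $G(z,R)$ be a smooth map between open subsets of separable Banach spaces. Assume that at each zero of $G$, the operator $\partial_zG$ is Fredholm and the full differential $DG$ is onto. Then, for $R$ outside a meagre set, 0 is a regular value of $G(\cdot,R)$.

The second one is the index theory for point singularities \cite{KMR,LM}. Let $P\subset\Omega$ have $k\ge1$ points and let $d$ be the distance to $P$. Let $\mathcal L=\Delta+W$, where $W$ is locally bounded on $\Ob\setminus P$ and $d^2W\to2$ as $d\to0$. Then
$$\mathcal L:\ \{\phi,\ d^{\,i-\gamma-\frac32}\nabla^i\phi\in L^2\text{ for }i=0,1,2,\ \phi|_{\partial\Omega}=0\}\longrightarrow d^{\,\gamma-\frac12}L^2$$
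is Fredholm if $\gamma$ is not the real part of a root in (\ref{roots}). When $\gamma$ increases, its index $\iota(\gamma)$ drops by $k$ times the number of roots crossed, a root of degree $\ell$ being counted $2\ell+1$ times. Since $\mathcal L$ is formally self-adjoint, $\iota(\gamma)=-\iota(-1-\gamma)$.

There are $2+6=8$ roots with real part in $(-\frac32,\frac12)$, so $\iota(\frac12)=-4k$. By the Hardy inequality, $\|d^{-2}\phi\|_2+\|d^{-1}\nabla\phi\|_2\le C\|\phi\|_{H^2}$ if $\phi=0$ on $P$. Therefore
\begin{equation}\label{index}
\mathcal L:\{\phi\in H,\ \phi=0\text{ on }P\}\to L^2(\Omega)\quad\text{is Fredholm of index }-4k .
\end{equation}
This is also true for $k=0$.

\begin{proof}[Proof of Theorem \ref{thm_generic}]
\textbf{First step: a local chart.} We fix $k\ge0$, $R_0\in\mathcal R$ and distinct points $p_1,\dots,p_k$ of $\Omega_0=\Omega_{R_0}$. We take cut-off functions $\chi_0,\dots,\chi_k$ with disjoint supports, such that $\chi_j=1$ near $p_j$ for $j\ge1$, $\chi_0=1$ near $\partial\Omega_0$ and $\chi_0=0$ near the origin. With $\theta=x/|x|$, let
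$$\Psi(x)=x+\sum_{j=1}^k\chi_j(x)\xi_j+\chi_0(x)(R-R_0)(\theta)\,\theta .$$
For $(\xi,R)$ near $(0,R_0)$ in $\R^{3k}\times\mathcal R$, this is a diffeomorphism from $\overline{\Omega_0}$ onto $\overline{\Omega_R}$, and it is a translation near each $p_j$. Let $Z$ be the space of $\phi\in H^2(\Omega_0)$ which vanish at the $p_j$ and are constant on $\partial\Omega_0$. For $\phi\in Z$, we set
$$u=\Big(\phi+\sum_{j=1}^k\chi_j\log\frac2{|x-p_j|^2}\Big)\circ\Psi^{-1},\qquad G(\phi,\xi,R)=(\Delta u+e^u)\circ\Psi .$$
Near $p_j$, we have $G=\Delta\phi+2|x-p_j|^{-2}(e^\phi-1)$. By the Hardy inequality, $G$ is analytic with values in $L^2(\Omega_0)$. By (\ref{pole}) and interior estimates for (\ref{cyl}), every steady state in $\Omega_R$ with poles $p_j+\xi_j$ is of the form $e^u$ for a zero of $G$.

\textbf{Second step: transversality.} Consider a zero of $G$. Up to composition with $\Psi$, the operator $\partial_\phi G$ is $\mathcal L=\Delta+e^u$. The variable $\xi$ and the boundary value of $\phi$ add $3k+1$ dimensions to (\ref{index}), so
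$$\boxed{\partial_{(\phi,\xi)}G\ \text{ is Fredholm of index }1-k}\,.$$
In particular, $DG$ has closed range. Let $\psi\in L^2(\Omega_R)$ be orthogonal to this range, transported to $\Omega_R$. By elliptic regularity, $\psi$ is of class $C^2$ up to the boundary away from the poles, where it solves $\mathcal L\psi=0$, and $\psi=0$ on $\partial\Omega_R$.

The derivative of $G$ in a direction $\dot R\in C^4(\mathbb S^2)$ is $-\mathcal L(Q\cdot\nabla u)$, where $Q=\dot\Psi\circ\Psi^{-1}$. This field vanishes near the poles and equals $\dot R\,\theta$ on $\partial\Omega_R$, and $u$ is of class $C^3$ on its support. Green's formula gives
$$\int_{\partial\Omega_R}\partial_\nu\psi\ \partial_\nu u\ (\theta\cdot\nu)\,\dot R=0\qquad\text{for all }\dot R .$$
Here $\theta\cdot\nu>0$, and $\partial_\nu u<0$ by Hopf's lemma. So $\partial_\nu\psi=0$. The complement of the poles is connected, hence $\psi=0$ by unique continuation. Thus $DG$ is onto.

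\textbf{Last step.} Countably many of these charts cover all the configurations $(R,p_1,\dots,p_k)$, $k\ge0$. So, for $R$ outside a meagre set, the zeros of $G(\cdot,\cdot,R)$ form in every chart an analytic manifold of dimension $1-k$, which is empty if $k\ge2$. For such $R$, there are at most countably many singular steady states.

The regular ones form an analytic curve with at most countably many components. The mass is analytic on this curve, so it has at most countably many critical values. The tangent line at $u=\log\rho$ consists of the solutions of $\mathcal L\psi=0$ which are constant on the boundary, and the derivative of the mass is $\int\rho\psi$. Degenerate steady states are therefore critical points of the mass.

We let $E_R$ consist of these critical values and of the masses of the singular steady states. Theorem \ref{thm_main} gives the conclusion.
\end{proof}

\section{Case of the ball}\label{s_ball}
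In this section, $\Omega$ is the unit ball. We first recall the classical phase plane \cite{Chandra}. The functions $y=\mm(a)/4\pi$ and $z=a^2e^{U(a)}$ satisfy
$$ay'=z-y,\qquad az'=z(2-y),$$
and $(y,z)$ spirals from $(0,0)$ to $(2,2)$. At a critical point of $y$, we have $z=y\neq2$ and $a^2y''=y(2-y)\ne0$. The quantity $z-2\log z+\frac12(y-2)^2$ is decreasing, so the successive maxima of $y$ decrease. Hence $M>8\pi$ is reached only at the first critical point $a_*$ of $\mm$, and
$$\mm'>0\ \text{ on }(0,a_*),\qquad\mm''(a_*)<0 .$$

\begin{lem}\label{lem_ball}
The steady states are the $\rho_a$, $a>0$, and $2/|x|^2$. The solutions of $-\Delta\psi=\rho_a\psi$ which are constant on $\partial\Omega$ are the multiples of $\psi_a=\partial_a\log\rho_a$. Moreover, $\rho_a$ is nondegenerate if and only if $\mm'(a)\ne0$.
\end{lem}

\begin{proof}
Let $\rho$ be a steady state, and let $s_0$ be the largest of $0$ and the first coordinates of the poles. On the cap $\Sigma_s=\Omega\cap\{x_1>s\}$, the function $W_s(x)=c(2s-x_1,x_2,x_3)-c(x)$ satisfies
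$$-\Delta W_s=\rho\,(e^{W_s}-1)\ge\rho\,W_s,\qquad(W_s)_-\in H^1_0(\Sigma_s).$$
For $s>s_0$, $\rho$ is bounded on $\Sigma_s$, and $W_s=+\infty$ at the reflected poles. The moving plane method, based on the maximum principle in sets of small volume \cite{BN}, therefore applies. It gives $W_s\ge0$ for $s>s_0$, hence also for $s=s_0$.

Suppose that $s_0>0$ and let $p$ be a pole with first coordinate $s_0$. The function $W_{s_0}$ is nonnegative, superharmonic, and positive on the spherical part of $\partial\Sigma_{s_0}$. Hopf's lemma gives $W_{s_0}(p+te_1)\ge t/C$ for small $t>0$. But (\ref{pole}) gives $W_{s_0}(p+te_1)=O(t^{3/2})$. So $s_0=0$. As the direction was arbitrary, $P\subset\{0\}$ and $c$ is radial.

If $P=\emptyset$, then $\rho=\rho_a$ with $a^2=\rho(0)$. If $P=\{0\}$, then by (\ref{cyl}) the nonnegative function $\frac12\phi_s^2+2(e^\phi-1-\phi)$ is nonincreasing in $s$. It tends to 0 at $-\infty$, so $\phi=0$ and $\rho=2/|x|^2$.

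Now we expand $\psi$ in spherical harmonics. The components of degree $\ell\ge1$ vanish at $r=1$. The function $-\partial_rc_a$ solves the equation of degree 1 and is positive on $(0,1]$. By Sturm comparison, these components are zero. The radial component is a multiple of $\psi_a$, and $\int\rho_a\psi_a=\mm'(a)$.
\end{proof}

\begin{lem}\label{lem_fold}
There exists $C>0$ such that, for all $m\in(M,M+1]$ and all $\rho\in Y_m$,
$$(m-M)^2+|\F[\rho]-J_m(c_{a_*})|^{4/3}\le C\,\D[\rho].$$
\end{lem}

\begin{proof}
Suppose that the inequality fails with $C=n$ for some $\rho_n\in Y_{m_n}$. By Lemma \ref{lem_bounds}, $\D[\rho_n]\to0$. By Proposition \ref{prop_compact} and Lemma \ref{lem_ball}, $m_n\to M$ and $c_n\to c_{a_*}$ in $H$. We take $n$ large and drop the index.

The operator $D\Phi(c_{a_*},M):H\times\R\to L^2$ has index 1. If $(\varphi,\mu)$ is in its kernel, then $\psi=\varphi+(\mu-\int\rho_{a_*}\varphi)/M$ is a multiple of $\psi_{a_*}$ by Lemma \ref{lem_ball}, and $\psi$ determines $(\varphi,\mu)$. So the kernel has dimension 1 and the operator is onto. Near $(c_{a_*},M)$, the zero set of $\Phi$ is then exactly the curve $a\mapsto(c_a,\mm(a))$, and the distance to it is at most $C\|\Phi\|_2$. By Lemma \ref{lem_J}, there is $a$ near $a_*$ such that
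$$\|c-c_a\|_H+|m-\mm(a)|\le C\sqrt{\D[\rho]}.$$
Since $\mm''(a_*)<0$, this gives $(m-M)+(a-a_*)^2\le C\sqrt{\D[\rho]}$.

The gradient $\Phi(\cdot,m)$ of $J_m$ is $O(\sqrt{\D[\rho]})$ on the segment from $c$ to $c_a$, and also on the arc of the curve from $c_a$ to $c_{a_*}$. Their lengths are $O(\D[\rho]^{1/4})$. Hence $|J_m(c)-J_m(c_{a_*})|\le C\D[\rho]^{3/4}$. With Lemma \ref{lem_J}, the inequality holds with a constant independent of $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ball}]
Points i) and ii) follow from Theorem \ref{thm_main} and Lemma \ref{lem_ball}, because $2/|x|^2$ has mass $8\pi<M$ and the range of $\mm$ is $(0,M]$.

Let $\delta=m-M>0$ be small. By Lemma \ref{lem_fold} and (\ref{flow}), every solution satisfies
$$T_{max}\le\int_\R\frac{C\,ds}{\delta^2+|s|^{4/3}}=\frac{C'}{\sqrt\delta}.$$

For the lower bound, we use radial solutions and the same change of unknown as in \cite{Montaru}, namely $v(t,r)=\frac1{4\pi r^3}\int_{B_r}\rho(t)$. Then $\rho=3v+rv_r$, $|\nabla c|=rv$ and
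$$v_t=\mathcal A[v]:=v_{rr}+\frac4rv_r+v(3v+rv_r),\qquad v(t,1)=\frac m{4\pi}.$$
This is a semilinear heat equation in the unit ball of $\R^5$, so the comparison principle holds. Its steady states are $v_a(r)=\mm(ar)/(4\pi r^2)$.

Below, $a\in[a_*/2,a_*]$ and $\epsilon\in(0,1]$. We fix a smooth nondecreasing function $\zeta$ on $[0,1]$, vanishing near 0, with $\zeta(1)=1$, $\zeta'(1)=0$ and $\zeta''(1)$ very negative. We have
$$\frac{\mathcal A[v_a+\epsilon\zeta]}\epsilon=\zeta''+\Big(\frac4r+rv_a\Big)\zeta'+(6v_a+rv_a')\zeta+\epsilon\zeta(3\zeta+r\zeta').$$
This expression is bounded on $[0,1]$ and negative on some interval $[r_1,1]$ with $r_1<1$, uniformly in $a$ and $\epsilon$. On the other hand, $\partial_av_a=\mm'(ar)/(4\pi r)$ is nonnegative on $[0,1]$ and bounded below by a positive constant on $[0,r_1]$. So there is $C_4$ such that
$$\mathcal A[v_a+\epsilon\zeta]\le C_4\,\epsilon\,\partial_av_a\qquad\text{on }[0,1].$$
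We choose
$$\epsilon=\frac{m-\mm(a_*-\sqrt\delta)}{4\pi}\le C\delta,\qquad a(t)=a_*-\sqrt\delta+C_4\epsilon t .$$
As long as $a(t)\le a_*$, the function $v_{a(t)}+\epsilon\zeta$ is a supersolution whose boundary value is at least $m/4\pi$. At $t=0$ it corresponds to the positive density $\rho_0=\rho_{a(0)}+\epsilon(3\zeta+r\zeta')$, which has mass $m$. For the solution starting from $\rho_0$, the drift $\nabla c$ is thus bounded during this time, and so is $\rho$ by linear parabolic theory. Hence $T_{max}(\rho_0)\ge\sqrt\delta/(C_4\epsilon)\ge1/(C\sqrt\delta)$.
\end{proof}

\section{Appendix: proofs of the preliminary results}

\begin{proof}[Proof of Lemma \ref{lem_bounds}]
We have $c\ge0$ and $\D[\rho]=4\int e^c|\nabla g|^2=\int|f|^2/\rho$, which gives the first three bounds. Multiplying $\dv T[c]=f$ by $x$, where $T[c]$ is defined in (\ref{stress}), we obtain the Pohozaev identity
$$\frac12\int_\Omega|\nabla c|^2+\int_{\partial\Omega}\Big(\rho+\frac{\kappa^2}2\Big)x\cdot\nu=3m+\int_\Omega x\cdot f .$$
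Since $\min_{\partial\Omega}x\cdot\nu>0$, this bounds the first two integrals of the statement. By Jensen's inequality, $\int\rho\log(g^6/\rho)\le m\log(\int g^6/m)$. As $\log(g^6/\rho)=2\log\rho-3c$, we get
$$2\int_\Omega\rho\log\rho\le3\int_\Omega|\nabla c|^2+C\log(2+\D[\rho]).$$
The remaining bounds follow, because $\rho\log\rho\ge-1/e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_force}]
In $\R^3$, $-\Delta c=\rho-\kappa\,dS$. So $h=\Gamma*(\kappa\,dS)$ is a nonnegative single layer potential, and $\|\kappa\|_{L^2(\partial\Omega)}\le C$ by Lemma \ref{lem_bounds}. Newton's theorem and the Cauchy-Schwarz inequality give
$$\overline h(x,r)=\int_{\partial\Omega}\frac{\kappa(y)\,dS(y)}{4\pi\max(r,|x-y|)}\le C\sqrt{\log(2/r)}.$$
The function $h=w-c$ belongs to $C^1(\Ob)$. The classical $L^2$ estimate for single layer potentials bounds its traces from the inside:
$$\|h\|_{L^2(\partial\Omega)}+\|\nabla h\|_{L^2(\partial\Omega)}\le C\|\kappa\|_{L^2(\partial\Omega)}.$$
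By Green's formula, $\int_\Omega\rho\,\varphi=\int_{\partial\Omega}\kappa\,\varphi$ for every harmonic $\varphi\in C(\Ob)$. Since $h+|\nabla h|$ is subharmonic, it follows that
$$\int_\Omega\rho\,(h+|\nabla h|)\le\int_{\partial\Omega}\kappa\,(h+|\nabla h|)\le C .$$
We conclude with Lemma \ref{lem_bounds} and the identities
$$\int_{\R^3}|\nabla w|^2=\int_\Omega\rho\,(c+h),\qquad F=(f-\rho\nabla h)\mathbf 1_\Omega-\rho\,\nu\,dS|_{\partial\Omega}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_mono}]
We take $x$ as the origin and omit it. The tensor $\rho I+\nabla w\otimes\nabla w-\frac12|\nabla w|^2I$ has divergence $F$ in $\R^3$. Testing with $y$ times radial cut-off functions, we get for almost every $r$
\begin{equation}\label{poho}
\frac d{dr}\Big(\frac\E2-\M\Big)=\frac1r\int_{\partial B_r}(\partial_rw)^2-\frac{2\M}r-\varphi(r),\qquad\varphi(r)=\frac1{r^2}\int_{B_r}y\cdot dF .
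\end{equation}
By Fubini's theorem, $\int_0^\infty|\varphi|\le|F|(\R^3)\le C$. Integrating (\ref{poho}) gives (\ref{mono3}).

We set
$$\Theta=\frac\E2-\M-8\pi b,\qquad\Pi(r)=\frac1r\int_{\partial B_r}\Big(\partial_rw+\frac2r\Big)^2 .$$
By (\ref{db}) and (\ref{poho}), $\Theta'=\Pi-\varphi$. Since $\E(1)\le C$ and $\overline w(1)\le m/4\pi$, we can choose $C_1$ so large that $\Theta(1)+|F|(\R^3)\le-16\pi$. Then
$$\Theta(s)+\int_r^1\Pi\le-16\pi\qquad\text{for }0<s\le r\le1 .$$
We multiply by $2s/r^2$ and integrate over $s\in(0,r)$. By (\ref{db}), $s(\M+8\pi b)=4\pi\,\partial_s(s^2b+s^2)$, and $s\E(s)$ is nondecreasing. This yields
\begin{equation}\label{key}
\frac14\E(r/2)+\int_r^1\Pi\le8\pi\,(b(r)-1)\qquad\text{for }0<r\le1 .
\end{equation}
In particular $b\ge1$. Next, $r\,\partial_rb=-\frac1{4\pi r}\int_{\partial B_r}(\partial_rw+2/r)$, so $(r\,\partial_rb)^2\le r\Pi/4\pi$. For $0<s\le r\le1$, the Cauchy-Schwarz inequality and (\ref{key}) give
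$$|b(r)-b(s)|^2\le\frac{\log(r/s)}{4\pi}\int_s^r\Pi\le2\,b(s)\log(r/s),$$
which is (\ref{mono2}). It implies $b(2r)\le3b(r)$ for $r\le\frac12$. Then (\ref{mono1}) follows from (\ref{key}), applied at $r$ and at $2r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_smooth}]
We shift time so that $t_0=0$. The function $z=\rho-\rho_*$ solves
$$z_t=\dv(\nabla z-Q),\qquad Q=z\nabla c+\rho_*\nabla(c-c_*),$$
with zero flux on the boundary. As long as $\|z\|_2\le1$, we have $\|\nabla c\|_6\le C$, so $\|Q\|_2\le C\|z\|_3$ and $\|Q\|_6\le C\|z\|_\infty$. The energy estimate
$$\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le\|Q\|_2^2\le C\|z\|_2\|z\|_{H^1}$$
shows that $\|z(t)\|_2\le C\|z(0)\|_2<1$ on $[0,2]$ if $\eta$ is small. The variation of constants formula for the Neumann heat semigroup then gives, for $0<t\le2$,
$$\|z(t)\|_\infty\le Ct^{-3/4}\|z(0)\|_2+C\int_0^t(t-s)^{-3/4}\|z(s)\|_\infty\,ds .$$
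The singular Gronwall lemma ends the proof.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991).
\bibitem{Biler} P. Biler, Existence and nonexistence of solutions for a model of gravitational interaction of particles III, Colloq. Math. 68 (1995).
\bibitem{BHN} P. Biler, D. Hilhorst, T. Nadzieja, Existence and nonexistence of solutions for a model of gravitational interaction of particles II, Colloq. Math. 67 (1994).
\bibitem{BKLN} P. Biler, G. Karch, P. Lauren\c cot, T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in a disc, Topol. Methods Nonlinear Anal. 27 (2006).
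\bibitem{Chandra} S. Chandrasekhar, An Introduction to the Study of Stellar Structure, Univ. of Chicago Press, 1939.
\bibitem{CS} P.-H. Chavanis, C. Sire, Estimate of blow-up and relaxation time for self-gravitating Brownian particles and bacterial populations, Phys. Rev. E 70 (2004), 026115.
\bibitem{Chill} R. Chill, On the \L ojasiewicz-Simon gradient inequality, J. Funct. Anal. 201 (2003).
\bibitem{CDZ} K.-S. Chou, S.-Z. Du, G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, Calc. Var. PDE 30 (2007).
\bibitem{DaLio} F. Da Lio, Partial regularity for stationary solutions to Liouville-type equation in dimension 3, arXiv:0802.1597.
\bibitem{DH} F. Da Lio, A. Hyder, Blow-up analysis of stationary solutions to a Liouville-type equation in 3-D, arXiv:2303.04464.
\bibitem{FLP} E. Feireisl, P. Lauren\c cot, H. Petzeltov\'a, On convergence to equilibria for the Keller-Segel chemotaxis model, J. Differential Equations 236 (2007).
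\bibitem{FWWW} H. Fu, K. Wang, W. Wang, K. Wu, Small-energy regularity for stationary weak solutions of the Liouville equation, arXiv:2609.26026.
\bibitem{FLW} J. Fuhrmann, J. Lankeit, M. Winkler, A double critical mass phenomenon in a no-flux-Dirichlet Keller-Segel system, J. Math. Pures Appl. 162 (2022).
\bibitem{Hedberg} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{Henry} D. Henry, Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations, Cambridge Univ. Press, 2005.
\bibitem{KS} N. Kavallaris, P. Souplet, Grow-up rate and refined asymptotics for a two-dimensional Patlak-Keller-Segel model in a disk, SIAM J. Math. Anal. 40 (2009).
\bibitem{KMR} V. Kozlov, V. Maz'ya, J. Rossmann, Elliptic Boundary Value Problems in Domains with Point Singularities, Amer. Math. Soc., 1997.
\bibitem{LZ} Z. Li, T. Zhou, Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions, arXiv:2501.07073.
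\bibitem{LM} R. Lockhart, R. McOwen, Elliptic differential operators on noncompact manifolds, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{Montaru} A. Montaru, Exponential speed of uniform convergence of the cell density toward equilibrium for subcritical mass in a Patlak-Keller-Segel model, arXiv:1406.0104.
\bibitem{Rebai} Y. R\'eba\"\i, Solutions of semilinear elliptic equations with one isolated singularity, Differential Integral Equations 12 (1999).
\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965).
\end{thebibliography}

\end{document}
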